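\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The theorems of Mogulskii and Schilder at large scale:\\ hyperbolic spaces and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
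\maketitle

\begin{abstract}
We prove sample path large deviation principles for random walks whose steps are not rescaled, and for Brownian motion over long times. They hold on non-elementary hyperbolic groups, on universal covers of closed negatively curved manifolds, and on symmetric spaces of noncompact type of any rank. The action is no longer the time integral of a Lagrangian. In the hyperbolic case it is an integral over the real tree spanned by the path, with Lagrangians computed from Green functions. On a symmetric space it is the Euclidean action plus a geometric term that does not depend on the walk. We also construct a non-elementary product of random $2\times2$ matrices for which Cram\'er's theorem holds and Mogulskii's theorem fails.\\

\textit{keywords}: large deviations, Mogulskii's theorem, Schilder's theorem, geodesic random walks, hyperbolic groups, symmetric spaces, real trees
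\end{abstract}

\tableofcontents

\section{Introduction}

Let $S_n$ be a sum of $n$ independent, identically distributed vectors in $\R^d$ with finite logarithmic moment generating function $\Lambda$. Cram\'er's theorem says that $\PP(S_n/n\approx x)\approx e^{-n\Lambda^*(x)}$. Mogulskii's theorem describes the whole trajectory:
\[
\PP\Big(\tfrac1nS_{n\,\cdot}\approx\gamma\Big)\approx\exp\Big(-n\int_0^1\Lambda^*(\dot\gamma(t))\ud t\Big).
\]
Schilder's theorem is the corresponding statement for Brownian motion.

The factor $1/n$ can be read in two ways. One may shrink the steps, or one may keep the steps and measure distance in units of $n$. On a curved space these are different problems. Kraaij, Redig and Versendaal \cite{KRV} proved all three theorems on Riemannian manifolds under the first reading; see also \cite{V19,V26}. There the walk explores a bounded region in tiny steps, and the Lagrangian is the Euclidean one in each tangent space.

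This paper is about the second reading, which concerns the long-time behaviour of one fixed process. Here the analogue of Cram\'er's theorem, a large deviation principle for $d(S_0,S_n)/n$, has been studied at length. We mention Lalley \cite{Lal} for free groups, Sert \cite{Sert} for Zariski dense matrix products, Boulanger, Mathieu, Sert and Sisto \cite{BMSS} for hyperbolic spaces, and the work of Choi \cite{Choi} and Corso \cite{Cor21,Cor26}. Analogues of Mogulskii's theorem are known on nilpotent groups \cite{BC}, where dilations link the two readings. We know of none that describes the full trajectory on a space of exponential growth, even a free group or the hyperbolic plane.

Two things change in such a space. First, the rescaled paths have no compact space in which to converge. We therefore record a path through all its mutual distances,
\[
D_n(s,t)=\tfrac1n\,d(S_{ns},S_{nt}),\qquad s,t\in[0,1].
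\]
Second, these distances are not determined by the lengths of the increments, and the cost of a piece of path depends on whether it covers new ground. For Brownian motion on a hyperbolic space with volume growth $e^{2\rho r}$, we find that $D_n$ is close to the distance function of a path $\gamma$ in a real tree, at the cost
\begin{equation}\label{eq:intro}
I(\gamma)=\frac12\int_0^1\big(|\dot\gamma(t)|-\rho\big)^2\ud t+2\rho\,\big(\text{length of }\gamma-\text{length of its range}\big).
\end{equation}

Our first main result, Theorem \ref{thm:hyp}, covers hyperbolic groups and variable negative curvature. All the passages of the path through a point of the tree then interact, and a point crossed $k$ times is charged a Lagrangian $\cL_k$ of the $k$ crossing speeds. Our second main result, Theorem \ref{thm:sym}, covers symmetric spaces of noncompact type of any rank. It applies to Brownian motion and to every geodesic random walk satisfying the hypotheses of \cite{KRV}. Finally, Theorem \ref{thm:fail} shows that the sample path principle can fail under the hypotheses of \cite{BMSS}, so it is not a consequence of the principle for the endpoint.

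Several of our tools are borrowed. Joining long group elements by short connectors is the method of \cite{Sert,BMSS,Cor21}, and the resulting concavity argument follows Quint \cite{Qui}. Growth rates of products of Green functions appear in the local limit theorems of Gou\"ezel \cite{Gou} and Ledrappier and Lim \cite{LL}. Cutting a trajectory at the branch points of a tree is a weak form of Ancona's inequality \cite{Anc}. In higher rank there is no tree, and we use the o-minimality of volumes \cite{CLR,DM} instead.

Section \ref{sec:notation} fixes notation, and Section \ref{sec:walks} introduces the walks. The results are stated in Section \ref{sec:main} and proved in Sections \ref{sec:hyp}, \ref{sec:sym} and \ref{sec:fail}. Two auxiliary lemmas are proved in the appendix.

\section{Notation and background}\label{sec:notation}

The letter $C$ denotes constants that do not depend on $n$ and may change from line to line. A \emph{partition} is a set $\pi=\{0=t_0<\dots<t_m=1\}$, and we write $s_i=t_i-t_{i-1}$. For a function $D$ on $[0,1]^2$, let $D^\pi$ be the array $(D(t_i,t_j))_{i,j}$. We call $D$ \emph{absolutely continuous} if $\sum_i|D(a_i,b_i)|$ tends to $0$ with the total length of the disjoint intervals $(a_i,b_i)$.

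\subsection{Hyperbolic spaces and paths in trees}

Let $X$ be a proper geodesic Gromov hyperbolic space with base point $o$; see \cite{BH}. The Gromov product is $(x|y)_z=\frac12(d(x,z)+d(y,z)-d(x,y))$. We use the following standard fact. Suppose that a chain $x_0,\dots,x_r$ has bounded products $(x_{i-1}|x_{i+1})_{x_i}$ and sufficiently long steps. Then
\begin{equation}\label{eq:chain}
d(x_0,x_r)=\sum_i d(x_{i-1},x_i)+O(r).
\end{equation}
Let $\Gamma$ be a non-elementary group acting properly and cocompactly on $X$ by isometries, and put $|g|=d(o,go)$.

\begin{lemma}\label{lem:conn}
For every $N$ there are a finite set $F\subset\Gamma$ and a constant $C$ with the following property. For all $y_1,\dots,y_N,z\in X$, some $f\in F$ satisfies $(y_i|fz)_o\le C$ for every $i$.
\end{lemma}

A \emph{tree path} is a continuous pseudometric $D$ on $[0,1]$ satisfying the four-point condition. The quotient $T=[0,1]/\{D=0\}$ is then a real tree, and the projection $\gamma:[0,1]\to T$ is a path covering it (compare \cite{Duq}). We write $\mathrm{d}x$ for one-dimensional Hausdorff measure on $T$, and $|T|$ for its total mass.

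If $D$ is absolutely continuous, the metric speed $|\dot\gamma|$ exists almost everywhere. The area formula \cite[2.10.13]{Fed} gives
\begin{equation}\label{eq:area}
\int_0^1h(t)\,|\dot\gamma(t)|\ud t=\int_T\ \sum_{t\in\gamma^{-1}(x)}h(t)\ud x
\end{equation}
for Borel $h\ge0$. Hence almost every $x\in T$ is visited at finitely many times $t_1(x)<\dots<t_{N(x)}(x)$, each with a positive finite speed. We put
\[
\tau_j(x)=1/|\dot\gamma(t_j(x))|,\qquad \len(\gamma)=\int_0^1|\dot\gamma|\ud t=\int_TN(x)\ud x .
\]

\subsection{Symmetric spaces}

Let $X=G/K$ be a symmetric space of noncompact type, where $G$ is the identity component of the isometry group; see \cite{Hel}. Let $\fa^+\subset\fa$ be a closed Weyl chamber, and let $\rho$ be half the sum of the positive roots, with multiplicities. We identify $\fa$ with its dual.

The \emph{vector distance} $\kappa(x,y)\in\fa^+$ is the $G$-invariant function with $\kappa(o,e^Ho)=H$ for $H\in\fa^+$. It satisfies $|\kappa|=d$ and is $1$-Lipschitz in each variable. For each fundamental weight $\omega$, the function $\omega(\kappa)$ is nonnegative and satisfies the triangle inequality \cite{KLM}. In rank one, $\kappa=d$.

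Let $N^-$ be the unipotent group of the negative roots. The group $N^-e^{\fa}$ acts simply transitively on $X$, and we define the $1$-Lipschitz map $b:X\to\fa$ by $b(ue^Ho)=H$ for $u\in N^-$.

\subsection{Large deviation principle}

We use the terminology of \cite{DZ}. Every large deviation principle (LDP) below has speed $n$, and spaces of continuous functions carry the uniform topology. The next lemma combines \cite[Theorem 4.1.11, Lemma 1.2.18, Theorems 4.6.1 and 4.2.4]{DZ}.

\begin{lemma}\label{lem:proj}
Let $D_n$ be exponentially tight in $C([0,1]^2;V)$, with $V$ finite-dimensional. Suppose that for every partition $\pi$ and every array $A$, the upper and lower limits in $n$ of
\[
\tfrac1n\log\PP\big(\|D_n^\pi-A\|<\eps\big)
\]
both tend to $-I_\pi(A)$ as $\eps\to0$. Then $D_n$ satisfies the LDP with good rate function $I(D)=\sup_\pi I_\pi(D^\pi)$, and $I_\pi(D^\pi)$ increases when $\pi$ is refined.
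\end{lemma}

\section{Random walks with steps of fixed size}\label{sec:walks}

\subsection{The rescaled path}

Let $(S_n)$ be a Markov chain in $X$ with kernel $P$, started at $o$ and extended to real times by geodesic interpolation. Throughout we assume
\begin{equation}\label{eq:mom}
\bar\Lambda(\lambda):=\log\sup_x\E_x\,e^{\lambda d(x,S_1)}<\infty\qquad\text{for all }\lambda>0 .
\end{equation}
We set $D_n(s,t)=\frac1nd(S_{ns},S_{nt})$ on a hyperbolic space, and $D_n(s,t)=\frac1n\kappa(S_{ns},S_{nt})$ on a symmetric space.

\begin{lemma}\label{lem:tight}
\begin{enumerate}
\item[(a)] The sequence $D_n$ is exponentially tight.
\item[(b)] If $k_n,k_n'=O(n)$ and $k_n-k_n'=o(n)$, then $\PP(d(S_{k_n},S_{k_n'})>\eps n)$ is superexponentially small for every $\eps>0$.
\item[(c)] If $D_n$ satisfies an LDP with rate function $I$ and $I(D)<\infty$, then $D$ is absolutely continuous.
\end{enumerate}
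\end{lemma}

By (b), we may round times to integers without comment.

Brownian motion, with generator $\frac12\Delta$, is included by sampling it at integer times. Under a lower Ricci bound, its maximal displacement in unit time has all exponential moments, uniformly in the starting point \cite{Hsu}. So the Brownian path and its interpolation are exponentially equivalent.

\subsection{Walks on hyperbolic spaces}

\begin{assumption}\label{ass:hyp}
The chain lives on a $\Gamma$-invariant Borel set $Y\subset X$ containing $o$. The kernel $P$ is $\Gamma$-invariant and satisfies \eqref{eq:mom}. For every $R$ there are $j\ge1$ and $c>0$ such that
\begin{equation}\label{eq:H}
P^{1+j}(x',\cdot)\ge c\,P(x,\cdot)\qquad\text{whenever }x,x'\in Y,\ d(x,x')\le R .
\end{equation}
\end{assumption}

\begin{example}[Hyperbolic groups]
Let $X$ be a Cayley graph of $\Gamma$, and $Y=\Gamma$. Let the step distribution $\mu$ have all exponential moments, with support generating $\Gamma$ as a semigroup. If $\mu$ is aperiodic, some convolution power charges the whole ball of radius $R$, which gives \eqref{eq:H}. If $\mu$ has period $p$, the assumption holds for $\mu^{*p}$ on a subgroup of finite index, and this is enough for the LDP.
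\end{example}

\begin{example}[Brownian motion and geodesic random walks]
Let $X=Y$ be the universal cover of a closed manifold of negative curvature. For Brownian motion, \eqref{eq:H} is the parabolic Harnack inequality \cite{LY}.

It also holds for the two basic geodesic random walks of \cite{KRV}. For steps uniform on a ball, $P$ has a bounded density and bounded range, while the density of a high power of $P$ is bounded below on any given ball. For Gaussian steps, the density of $P$ at distance $r$ is at most $Ce^{-r^2/2}$, while that of $P^2$ is at least $e^{-r^2/4-C(r+1)}$.
\end{example}

Fix $R_0$ so large that the balls $B_g=B(go,R_0)$ cover $X$ and $P(o,B_1)\ge\frac12$, where $1$ is the identity of $\Gamma$. Put
\[
q_n(g)=P^n(o,B_g),\qquad \lambda_0=-\lim_n\tfrac1n\log q_n(1),\qquad \cG_\lambda(g)=\sum_{n\ge1}e^{\lambda n}q_n(g)\quad(\lambda<\lambda_0).
\]
The limit exists, as we check in Section \ref{sec:harnack}. Thus $e^{-\lambda_0}$ is the spectral radius and $\cG_\lambda$ is the Green function. For $\lambda\in(-\infty,\lambda_0)^k$ and $\tau\in(0,\infty)^k$, define
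\begin{align}
\Pi_k(\lambda)&=\limsup_{L\to\infty}\frac1L\log\sum_{L\le|g|<L+1}\cG_{\lambda_1}(g)\,\cG_{\lambda_2}(g^{-1})\,\cG_{\lambda_3}(g)\cdots\cG_{\lambda_k}\big(g^{(-1)^{k-1}}\big),\label{eq:Pi}\\
\cL_k(\tau)&=\sup_{\lambda\in(-\infty,\lambda_0)^k}\big\{\lambda\cdot\tau-\Pi_k(\lambda)\big\}.\notag
\end{align}
Here $L$ runs through the integers. We also set $\Pi_0=0$.

\subsection{Walks on symmetric spaces}

\begin{assumption}\label{ass:sym}
The kernel $P$ on $X=G/K$ is $G$-invariant and satisfies \eqref{eq:mom}.
\end{assumption}

This covers Brownian motion. It also covers every geodesic random walk whose step distributions are invariant under parallel transport and have a finite moment generating function, as in \cite{KRV}. Indeed, the holonomy group is $K$, and parallel transport along a geodesic is induced by an element of $G$. No density is required.

Under Assumption \ref{ass:sym} we can write $S_n=h_1\cdots h_no$, with $h_i$ independent and identically distributed in $N^-e^\fa$. So $b(S_n)$ is an ordinary random walk in $\fa$. Let
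\[
\Lambda(\theta)=\log\E\,e^{\langle\theta,b(S_1)\rangle},
\]
and let $\Lambda^*$ be its Legendre transform. For Brownian motion, $\Lambda^*(H)=\frac12|H-\rho|^2$.

We need one more object, which depends only on $X$. For an array $A=(A_{ij})_{0\le i,j\le m}$ in $\fa$, put $\|A\|=\max|\alpha(A_{ij})|$, the maximum being over $i,j$ and the simple roots $\alpha$. With $x_0=o$, let
\[
\Omega_n(A,\eps)=\Big\{(x_1,\dots,x_m)\in X^m:\ \big\|\big(\tfrac1n\kappa(x_i,x_j)\big)_{i,j}-A\big\|<\eps\Big\}.
\]
Define
\begin{equation}\label{eq:h}
h(A)=\lim_{\eps\to0}\lim_{n\to\infty}\tfrac1n\log\operatorname{vol}\Omega_n(A,\eps),\qquad c(A)=2\sum_{i=1}^m\rho(A_{i-1,i})-h(A),
\end{equation}
and $\cC(D)=\sup_\pi c(D^\pi)$. The inner limit exists by Lemma \ref{lem:omin}. The number $c(A)$ is the codimension, on the exponential scale, of the polygons of shape $A$ among all polygons with the same sides.

\section{Main results}\label{sec:main}

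\begin{theorem}[Mogulskii's and Schilder's theorem on hyperbolic spaces]\label{thm:hyp}
Under Assumption \ref{ass:hyp}, the sequence $D_n$ satisfies the LDP in $C([0,1]^2;\R)$ with a good rate function $I$. If $D$ is an absolutely continuous tree path, then
\begin{equation}\label{eq:action}
I(D)=\lambda_0\,\Leb\{t:|\dot\gamma(t)|=0\}+\int_T\cL_{N(x)}\big(\tau_1(x),\dots,\tau_{N(x)}(x)\big)\ud x .
\end{equation}
Otherwise $I(D)=\infty$.
\end{theorem}

\begin{example}
For a nearest neighbour walk on a free group, $\cG_\lambda(g)$ is comparable to the product of the first passage generating functions $F_\lambda(s)$ over the letters $s$ of $g$. Hence $e^{\Pi_k(\lambda)}$ is the Perron eigenvalue of the matrix with entries $\mathbf 1_{\{s'\ne s^{-1}\}}F_{\lambda_1}(s')F_{\lambda_2}(s'^{-1})\cdots$, indexed by the generators and their inverses.
\end{example}

The theorem contains the LDP for the distance process. For a continuous function $f\ge0$ with $f(0)=0$, let $D_f(s,t)=f(s)+f(t)-2\min_{[s,t]}f$ for $s\le t$. This is the tree path coded by $f$.

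\begin{corollary}\label{cor:radial}
Under Assumption \ref{ass:hyp}, the paths $t\mapsto\frac1nd(o,S_{nt})$ satisfy the LDP in $C([0,1];\R)$. The good rate function is $I(D_f)$ if $f\ge0$ and $f(0)=0$, and is infinite otherwise.
\end{corollary}

Only $\cL_1$ and $\cL_2$ occur in $I(D_f)$. The function $\cL_2$ couples the speeds at the two ends of each excursion of $f$ above a level.

\begin{theorem}[Mogulskii's and Schilder's theorem on symmetric spaces]\label{thm:sym}
Under Assumption \ref{ass:sym}, the sequence $D_n$ satisfies the LDP in $C([0,1]^2;\fa)$ with a good rate function $I$. If $D$ is absolutely continuous and $\cC(D)<\infty$, then $\dot D(t)=\lim_{u\downarrow0}D(t,t+u)/u$ exists almost everywhere, and
\[
I(D)=\int_0^1\Lambda^*(\dot D(t))\ud t+\cC(D).
\]
Otherwise $I(D)=\infty$. In rank one, an absolutely continuous $D$ has $\cC(D)<\infty$ exactly when it is a tree path, and then
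\[
\cC(D)=2\rho\,\big(\len(\gamma)-|T|\big).
\]
\end{theorem}

For Brownian motion in rank one this is \eqref{eq:intro}. In every rank, $\cC$ is independent of the walk and of the parametrisation of the path.

\begin{remark}
In higher rank we do not obtain a closed formula for $\cC$ beyond \eqref{eq:h}. We also do not treat general nonpositive curvature, or finitely supported walks on higher rank lattices.
\end{remark}

The last result shows that some regularity or invariance of the steps is necessary.

\begin{theorem}[Cram\'er's theorem without Mogulskii's theorem]\label{thm:fail}
There is a non-elementary probability measure $\mu$ on $\mathrm{PSL}_2(\mathbb C)$, supported on five elements, with the following property. For the walk $S_n=g_1\cdots g_no$ in $\mathbb H^3$ with independent steps $g_i$ of law $\mu$, the sequence $D_n$ satisfies no LDP.
\end{theorem}

For this walk, $\frac1nd(o,S_n)$ does satisfy an LDP, by \cite[Theorem 1.1]{BMSS}.

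\section{Proof of Theorem \ref{thm:hyp} via Green functions}\label{sec:hyp}

{\it Outline.} Finitely many positions of the walk span, up to an error $o(n)$, a finite tree. The walk must pass near its vertices, so the probability factorises over the edges. Along one edge, all crossings follow the same group element, which leads to the sums in \eqref{eq:Pi}. We prove matching bounds for finite trees and then refine the partition.

\subsection{Consequences of the Harnack inequality}\label{sec:harnack}

Take $j$ and $c\le1$ from \eqref{eq:H} with $R=2R_0+1$. Chaining along a geodesic gives, for integers $n,r\ge1$,
\begin{equation}\label{eq:H1}
P^{n+jr}(x',\cdot)\ge c^rP^n(x,\cdot)\qquad\text{if }d(x,x')\le r .
\end{equation}
In words, the walk can move its starting point by $r$, using $jr$ steps and paying a factor $c^r$. With the Markov property this yields
\begin{align}
q_{n+n'+jr}(gfg')&\ge c^r q_n(g)\,q_{n'}(g')&&\text{if }r\ge|f|+R_0,\label{eq:glue}\\
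P^n(x,B(go,r))&\le2c^{-2r}q_{n+1+2jr}(g)&&\text{if }d(x,o)\le r.\label{eq:H2}
\end{align}
For \eqref{eq:H2}, move the starting point from $o$ to $x$. On arrival in $B(go,r)$, move to $go$ and take one more step.

For each $n\in\{1,\dots,j\}$ choose $g$ with $q_n(g)>0$, and apply \eqref{eq:glue} with $f=g^{-1}$, $g'=1$ and $n'=1$. This shows that $q_n(1)>0$ for all large $n$. By \eqref{eq:glue} and Fekete's lemma, $\lambda_0$ exists and $q_n(1)\le Ce^{-\lambda_0n}$. Then \eqref{eq:H1} and \eqref{eq:H2} give
\begin{equation}\label{eq:crude}
q_n(g)\le e^{C(|g|+1)-\lambda_0n},\qquad |\log\cG_\lambda(g)|\le C(|g|+1).
\end{equation}
The second bound is uniform for $\lambda$ in a compact subset of $(-\infty,\lambda_0)$. When all $\lambda_i$ lie in such a set, it follows that $|\Pi_k(\lambda)|\le Ck$. By H\"older's inequality $\Pi_k$ is convex, hence continuous.

Finally, the balls $B_g$ have bounded overlap. So \eqref{eq:H1} gives $\sum_gq_n(g)q_{n'}(g^{-1})\le Cq_{n+n'+jr}(1)$ for a fixed $r\ge R_0$. Therefore
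\begin{equation}\label{eq:square}
\sum_{g\in\Gamma}\cG_\lambda(g)\,\cG_\lambda(g^{-1})<\infty\qquad(\lambda<\lambda_0).
\end{equation}

\subsection{One edge crossed $k$ times}

For an integer vector $v=(L,n_1,\dots,n_k)$ with $L\ge0$ and $n_i\ge1$, put
\[
a(v)=\sum_{L\le|g|<L+1}q_{n_1}(g)\,q_{n_2}(g^{-1})\cdots q_{n_k}\big(g^{(-1)^{k-1}}\big).
\]
For $v\in[0,\infty)^{1+k}$, let $\varphi_k(v)$ be the supremum of $\limsup_iR_i^{-1}\log a(v_i)$ over all sequences with $R_i\to\infty$ and $v_i/R_i\to v$. This function is upper semicontinuous and positively homogeneous, and $\varphi_k(L,\cdot)\le CL$.

\begin{lemma}\label{lem:edge}
The function $\varphi_k$ is concave. If $\varphi_k(v)>-\infty$, there are $v_n$, defined for all large $n$, with $v_n/n\to v$ and $\frac1n\log a(v_n)\to\varphi_k(v)$. Moreover, for $\lambda\in(-\infty,\lambda_0)^k$,
\begin{equation}\label{eq:dual}
\Pi_k(\lambda)=\sup_{\tau\in[0,\infty)^k}\big\{\varphi_k(1,\tau)+\lambda\cdot\tau\big\}.
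\end{equation}
\end{lemma}

\begin{proof}
Given $g$ and $g'$, Lemma \ref{lem:conn} provides $f\in F$ with $(g^{-1}o|fg'o)_o\le C$. Then $|gfg'|=|g|+|g'|+O(1)$, and $go$ lies within bounded distance of the geodesic from $o$ to $gfg'o$. So for $|g|$ in a fixed unit interval, the map $(g,g')\mapsto gfg'$ has bounded multiplicity. Apply \eqref{eq:glue} to $gfg'$ and to its inverse. We find that for all $v,v'$ there is $v''$ with
\begin{equation}\label{eq:super}
|v''-v-v'|\le C,\qquad a(v'')\ge C^{-1}a(v)\,a(v').
\end{equation}

Take a sequence $(R_i,v_i)$ that nearly realises $\varphi_k(v)$. Fix $i$, and use \eqref{eq:super} to join $\lfloor n/R_i\rfloor$ copies of $v_i$. The resulting vector $w_n$ satisfies, as $n\to\infty$,
\[
\Big|\frac{w_n}n-v\Big|\le\Big|\frac{v_i}{R_i}-v\Big|+\frac C{R_i}+o(1),\qquad\frac{\log a(w_n)}n\ge\frac{\log a(v_i)-C}{R_i}-o(1).
\]
A diagonal argument gives the sequence $v_n$. Joining two such sequences by \eqref{eq:super} shows that $\varphi_k$ is superadditive, hence concave.

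The sum in \eqref{eq:Pi} equals $\sum_{\mathbf n}e^{\lambda\cdot\mathbf n}a(L,\mathbf n)$. Keeping a single term gives ``$\ge$'' in \eqref{eq:dual}. By \eqref{eq:crude}, the terms with $\max n_i>C'L$ are negligible when $C'$ is large. Only polynomially many terms remain. Taking the largest, along a subsequence on which $\mathbf n/L$ converges, gives ``$\le$''.
\end{proof}

\subsection{Finite-dimensional distributions}

Fix a partition $\pi$ and an array $A$. If $A$ is not a pseudometric satisfying the four-point condition, hyperbolicity makes the event $\|D_n^\pi-A\|<\eps$ empty for small $\eps$ and large $n$. In that case we put $I_\pi(A)=\infty$.

Otherwise $A$ is realised by points $p_0,\dots,p_m$ that span a finite tree $T_A$. Its vertices are these points and the branch points. Orient each edge $e$ away from $p_0$, and let $L_e>0$ be its length. Call the segment $[p_{i-1},p_i]$ the $i$-th \emph{leg}. Let $J_e$ be the set of legs that cross $e$, in increasing order, and let $k_e=|J_e|$. These crossings alternate in direction, and the first is forward. Define
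\begin{equation}\label{eq:Ipi}
I_\pi(A)=\sup_{\lambda\in(-\infty,\lambda_0)^m}\Big\{\sum_{i=1}^m\lambda_is_i-\sum_eL_e\,\Pi_{k_e}\big((\lambda_i)_{i\in J_e}\big)\Big\}.
\end{equation}

\begin{proposition}\label{prop:fd}
The hypothesis of Lemma \ref{lem:proj} holds with these functions $I_\pi$.
\end{proposition}

\begin{proof}
{\it Step 1: the upper bound.} Fix $\lambda$, a small $\eta>0$, and a large $M$. By Lemma \ref{lem:tight} there is a compact set $\mathcal K$ with $\PP(D_n\notin\mathcal K)\le e^{-Mn}$ for large $n$.

We claim that the following holds for small $\eps$ and large $n$. If $D_n\in\mathcal K$ and $\|D_n^\pi-A\|<\eps$, then there are times $t_{i,p}\in[t_{i-1},t_i]$, one for each vertex $p$ on leg $i$ and increasing along the leg, such that
\[
\big|D_n(t_{i,p},t_{i',p'})-d_{T_A}(p,p')\big|<\eta\qquad\text{for all }i,p,i',p'.
\]
On a nondegenerate leg, the first and last of these times are $t_{i-1}$ and $t_i$. On a degenerate leg we use both $t_{i-1}$ and $t_i$.

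If the claim failed, a sequence of counterexamples would converge in $\mathcal K$ to a tree path $D$ with $D^\pi=A$. The tree of $D$ contains $T_A$, and a continuous path in a tree visits the points between its endpoints in order. These visiting times would work for all late members of the sequence, a contradiction.

For each vertex $p$, choose $x_p\in\Gamma$ with $x_po$ within $R_0$ of one of the positions $S_{nt_{i,p}}$, taking $x_{p_0}=1$. Put $r=\lceil2\eta n\rceil$. All positions attached to $p$ lie in $B(x_po,r)$. For an edge $e=(p,p')$, the element $g_e=x_p^{-1}x_{p'}$ satisfies $\big||g_e|-nL_e\big|\le r$.

The chosen times cut the walk into pieces. By \eqref{eq:H2}, a piece of leg $i$ of duration $n'$, from $B(x_po,r)$ to $B(x_{p'}o,r)$, has conditional probability at most
\[
e^{Cr}e^{-\lambda_in'}\,\cG_{\lambda_i}(x_p^{-1}x_{p'}),
\]
where $C$ depends on $\lambda$. For a degenerate leg the last factor is the constant $\cG_{\lambda_i}(1)$.

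Multiply these bounds. Then sum over the polynomially many choices of integer times and over the elements $g_e$, which determine the $x_p$. The sum factorises over the edges, and we obtain
\[
\PP\big(\|D_n^\pi-A\|<\eps\big)\le e^{-Mn}+\exp\Big(n\Big[-\sum_i\lambda_is_i+\sum_eL_e\Pi_{k_e}\big((\lambda_i)_{i\in J_e}\big)+C\eta+o(1)\Big]\Big).
\]
As $M$, $\eta$ and $\lambda$ are arbitrary, this is the upper bound.

{\it Step 2: duality.} For $s\in[0,\infty)^m$ let
\[
\Phi(s)=\max\Big\{\sum_e\varphi_{k_e}\big(L_e,(s_{i,e})_{i\in J_e}\big)-\lambda_0\sum_ir_i\ :\ s_{i,e},r_i\ge0,\ \ r_i+\sum_{e:\,i\in J_e}s_{i,e}=s_i\Big\},
\]
and let $\Phi=-\infty$ elsewhere. Here $s_{i,e}$ is the time that leg $i$ spends on $e$, and $r_i$ is the time it spends at rest. The function $\Phi$ is concave, upper semicontinuous, bounded above, and not identically $-\infty$.

Consider its conjugate $\sup_s\{\Phi(s)+\lambda\cdot s\}$. By \eqref{eq:dual}, it equals $\sum_eL_e\Pi_{k_e}((\lambda_i)_{i\in J_e})$ when all $\lambda_i<\lambda_0$. It is $+\infty$ when some $\lambda_i>\lambda_0$. It is also nondecreasing in $\lambda$, so the boundary values $\lambda_i=\lambda_0$ may be ignored in the Fenchel--Moreau theorem. That theorem gives $\Phi(s_1,\dots,s_m)=-I_\pi(A)$.

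{\it Step 3: the lower bound.} Assume that $I_\pi(A)<\infty$, and take an optimal allocation $(s_{i,e},r_i)$. For each edge, Lemma \ref{lem:edge} provides vectors $v_{n,e}=(L_{n,e},(n_{i,e})_{i\in J_e})$ that realise the corresponding value of $\varphi_{k_e}$. Choose also integers $n_i=nr_i+o(n)$ tending to infinity.

Take any family $(g_e)$ with $L_{n,e}\le|g_e|<L_{n,e}+1$. Put $x_{p_0}=1$, and define successively $x_{p'}=x_pf_eg_e$ for the edges $e=(p,p')$. By Lemma \ref{lem:conn}, we can choose the $f_e$ in a fixed finite set so that at each $x_po$ any two neighbours have bounded Gromov product. By \eqref{eq:chain},
\begin{equation}\label{eq:embed}
d(x_po,x_{p'}o)=n\,d_{T_A}(p,p')+o(n)\qquad\text{for all vertices }p,p',
\end{equation}
uniformly in $(g_e)$.

We now force the walk along the legs. Let $j'$ be a large fixed multiple of $j$.
\begin{itemize}
\item To cross $e=(p,p')$ forward on leg $i$, the walk must be in $B_{x_{p'}}$ after a further $n_{i,e}+j'$ steps.
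\item To cross $e$ backward, it must be in $B_{x_pf_e}$ after a further $n_{i,e}+j'$ steps.
\item At the end of leg $i$, it must be in $B_{x_{p_i}}$ after a further $n_i+j'$ steps.
\end{itemize}
By \eqref{eq:H1}, these requirements have conditional probability at least a constant times $q_{n_{i,e}}(g_e)$, $q_{n_{i,e}}(g_e^{-1})$ and $q_{n_i}(1)$, respectively.

The prescribed times do not depend on $(g_e)$, and the positions at those times determine $(g_e)$ up to boundedly many choices. Hence the union of these events over all $(g_e)$ has probability at least
\[
C^{-1}\prod_ea(v_{n,e})\prod_iq_{n_i}(1)=e^{-nI_\pi(A)+o(n)}.
\]
Leg $i$ ends at time $nt_i+o(n)$. So \eqref{eq:embed} and Lemma \ref{lem:tight}(b) give the lower bound.
\end{proof}

\subsection{Identification of the action}\label{sec:ident}

By Lemma \ref{lem:proj}, the LDP holds with $I(D)=\sup_\pi I_\pi(D^\pi)$. By Lemma \ref{lem:tight}(c), this is infinite unless $D$ is an absolutely continuous tree path. Fix such a path.

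For a measurable function $\lambda$ on $[0,1]$ with values in a compact subset of $(-\infty,\lambda_0)$, put
\[
Q(\lambda)=\int_0^1\lambda(t)\ud t-\int_T\Pi_{N(x)}\big(\lambda(t_1(x)),\dots,\lambda(t_{N(x)}(x))\big)\ud x .
\]
If $\lambda$ is constant on the intervals of $\pi$, let $Q_\pi(\lambda)$ be the expression in braces in \eqref{eq:Ipi}. It has the same form as $Q(\lambda)$, with the visits to $x$ replaced by the $N_\pi(x)$ legs that cross $x$.

{\it Step 1: $Q_\pi(\lambda)$ increases under refinement.} Adding a point to $\pi$ replaces one leg by two. For almost every $x$, this either leaves the list of crossings unchanged, or inserts two consecutive crossings with opposite directions and the same parameter $\lambda_i$. The summand in \eqref{eq:Pi} then gains the factor $\cG_{\lambda_i}(g)\cG_{\lambda_i}(g^{-1})$. By \eqref{eq:square} this factor is bounded, so $\Pi$ does not increase when $x$ was already crossed. When $x$ was not crossed, \eqref{eq:square} gives $\Pi_2(\lambda_i,\lambda_i)\le0=\Pi_0$.

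{\it Step 2: $Q_\pi(\lambda)\to Q(\lambda)$ along refining partitions with mesh tending to $0$.} Each leg that crosses $x$ contains a visit to $x$, so $N_\pi\le N$ almost everywhere. The functions $N_\pi$ increase, and
\[
\int_TN_\pi\ud x=\sum_iD(t_{i-1},t_i)\longrightarrow\len(\gamma)=\int_TN\ud x.
\]
Hence, for almost every $x$, eventually $N_\pi(x)=N(x)$, and the crossing legs correspond one to one to the visits. Since $|\Pi_k|\le Ck$, dominated convergence applies.

Steps 1 and 2 show that $I(D)$ is the supremum of $Q$ over step functions.

{\it Step 3: pointwise optimisation.} By \eqref{eq:area},
\[
Q(\lambda)=\int_{\{|\dot\gamma|=0\}}\lambda\ud t+\int_T\Big[\sum_j\lambda(t_j(x))\,\tau_j(x)-\Pi_{N(x)}\big((\lambda(t_j(x)))_j\big)\Big]\ud x .
\]
So $Q(\lambda)$ is at most the right-hand side of \eqref{eq:action}.

Conversely, fix a compact interval $Z\subset(-\infty,\lambda_0)$. Almost every time with positive speed equals $t_j(x)$ for exactly one pair $(x,j)$. We can therefore choose a measurable $Z$-valued function $\lambda$ that nearly maximises the bracket over $Z^{N(x)}$ for almost every $x$, and equals $\max Z$ on $\{|\dot\gamma|=0\}$.

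Approximate $\lambda$ almost everywhere by $Z$-valued step functions. By \eqref{eq:area}, the image under $\gamma$ of a null set is null. So $Q$ converges along the approximation, by the continuity of $\Pi_k$ and the bound $|\Pi_k|\le Ck$. Finally, let $Z$ increase to $(-\infty,\lambda_0)$. Monotone convergence gives \eqref{eq:action}. \qed

\subsection{Proof of Corollary \ref{cor:radial}}

We have $D_f(0,\cdot)=f$. By the contraction principle, it suffices to show that $I(D)\ge I(D_f)$ whenever $D(0,\cdot)=f$ and $I(D)<\infty$.

In a tree, $|f(s)-f(t)|\le D(s,t)\le D_f(s,t)$, and the last quantity is at most the variation of $f$ on $[s,t]$. So both paths have speed $|\dot f|$, and $T$ is a quotient of the tree $T_f$ of $D_f$.

For almost every $x\in T$, group the visits as $\{t_1,t_2\},\{t_3,t_4\},\dots$, possibly with a final singleton. These groups are exactly the sets of visits to the points of $T_f$ above $x$. From \eqref{eq:Pi} we have $\Pi_{k+l}(\lambda,\lambda')\le\Pi_k(\lambda)+\Pi_l(\lambda')$ for even $k$. Hence $\cL_{k+l}(\tau,\tau')\ge\cL_k(\tau)+\cL_l(\tau')$. Integrating, with \eqref{eq:area} for both trees, gives the claim. \qed

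\section{Proof of Theorem \ref{thm:sym} via volumes of configurations}\label{sec:sym}

{\it Outline.} Given the vector distances between consecutive positions, the law of finitely many positions no longer depends on the walk. We compare this law with the volume on $X^m$.

\subsection{A single increment}

The following lemma is close to known results on spherical random walks; compare \cite{Sert}. We include a proof.

\begin{lemma}\label{lem:end}
The sequence $\frac1n\kappa(o,S_n)$ satisfies the LDP in $\fa^+$ with rate function $\Lambda^*$.
\end{lemma}

\begin{proof}
An element $k\in K$ near the identity has a Bruhat decomposition $k=u\,z\,e^{Y}u^+$ with bounded factors. Here $u\in N^-$, $Y\in\fa$, the element $z\in K$ centralises $\fa$, and $u^+$ is in the opposite unipotent group. For $H\in\fa^+$ the element $e^{-H}u^+e^H$ stays bounded, so $|b(ke^Ho)-H|\le C$. The law of $S_n$ is $K$-invariant. Hence, for large $n$,
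\[
\PP\big(|\kappa(o,S_n)-nH|<\eps n\big)\le C\,\PP\big(|b(S_n)-nH|<2\eps n\big).
\]
Cram\'er's theorem in $\fa$ and exponential tightness give the upper bound.

For the lower bound, fix $H\in\fa^+$ with $\Lambda^*(H)<\infty$. Consider the event that $|b(S_k)-kH|\le\eps n$ for all $k\le n$ and that all steps are shorter than $\eps n$. By Mogulskii's theorem in $\fa$ and \eqref{eq:mom}, it has probability at least $e^{-n\Lambda^*(H)-o(n)}$.

Write $h_k=u_ke^{Y_k}$. Then $S_n=Ue^{b(S_n)}o$, where $U=\prod_ke^{b(S_{k-1})}u_ke^{-b(S_{k-1})}$. On our event, every negative root is at most $C\eps n$ at $b(S_{k-1})$. So in the adjoint representation, each factor of $U$ is unipotent triangular with entries at most $e^{C\eps n}$. The product has entries at most $n^Ce^{C\eps n}$. Thus $d(o,Uo)\le C\eps n$, and $|\kappa(o,S_n)-nH|\le C\eps n$.
\end{proof}

\subsection{Configurations}

\begin{lemma}\label{lem:omin}
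For all $A$ and $\eps>0$, the limit $\lim_n\frac1n\log\operatorname{vol}\Omega_n(A,\eps)$ exists in $[-\infty,\infty)$.
\end{lemma}

\begin{proof}
We use two published theorems. First, the volume of the fibres of a semialgebraic family, when finite, is a polynomial in globally subanalytic functions of the parameters and their logarithms \cite{CLR}. In particular it is definable in the structure $\R_{\mathrm{an},\exp}$. Second, this structure is o-minimal \cite{DM}, so every definable function of one variable has a limit at infinity, possibly infinite.

Give the point $ue^Ho$ the coordinates $\log u$ and $e^{\alpha(H)}$, for $\alpha$ simple. In these coordinates the volume has a monomial density. The functions $e^{\alpha(\kappa(x,y))}$ are semialgebraic, since they are defined by the Cartan decomposition in the adjoint group.

The set $\Omega_n(A,\eps)$ is obtained by confining each $e^{\alpha(\kappa(x_i,x_j))}$ between the two parameters $e^{n(\alpha(A_{ij})\pm\eps)}$. Its volume is the Lebesgue measure of the region under the graph of the density. So this volume is a definable function of the real variable $n$. Either it vanishes for all large $n$, or it is positive for all large $n$ and $\frac1n\log\operatorname{vol}\Omega_n(A,\eps)$ is definable. It is at most $e^{Cn}$, which excludes the limit $+\infty$.
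\end{proof}

For $H\in\fa^+$, let $\sigma^x_H$ be the probability measure on the sphere $\{y:\kappa(x,y)=H\}$ that is invariant under the stabiliser of $x$. The $R$-neighbourhood of this sphere is the shell $\{|\kappa(x,\cdot)-H|\le R\}$. By the integration formula in polar coordinates \cite{Hel}, the shell has volume $e^{2\rho(H)+O(R)}$ for $R\ge\frac12$. We claim that
\begin{equation}\label{eq:sphere}
\begin{aligned}
\sigma_H^x(B(y,1))&\le Ce^{-2\rho(H)}&&\text{for all }y,\\
\sigma^x_H(B(y,R))&\ge C^{-1}e^{-2\rho(H)}&&\text{if }|\kappa(x,y)-H|\le R-1 .
\end{aligned}
\end{equation}
Indeed, $m_r=\sigma^x_H(B(y',r))$ is the same for all $y'$ on the sphere. Also $\int\sigma^x_H(B(y,r))\ud y=\operatorname{vol}B(o,r)$. Taking $r=3$ gives $m_2\le Ce^{-2\rho(H)}$, and taking $r=\frac12$ gives $m_1\ge C^{-1}e^{-2\rho(H)}$. These two bounds imply \eqref{eq:sphere}.

\begin{proposition}\label{prop:fdsym}
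The hypothesis of Lemma \ref{lem:proj} holds with
\[
I_\pi(A)=\sum_is_i\,\Lambda^*(A_{i-1,i}/s_i)+c(A).
\]
\end{proposition}

\begin{proof}
Put $x_i=S_{\lfloor nt_i\rfloor}$ and $H_i=\kappa(x_{i-1},x_i)$. By $G$-invariance the $H_i$ are independent. Given them, $(x_i)$ is a Markov chain with steps $\sigma_{H_i}$; call its law $\mathbb Q_H$. Abbreviate $\Omega(\eps)=\Omega_n(A,\eps)$. Suppose that $|\alpha(H_i/n-A_{i-1,i})|<\eps$ for all $i$ and all simple roots $\alpha$.

If $x\in\Omega(\eps)$ and $d(x_i,y_i)\le1$ for all $i$, then $y\in\Omega(2\eps)$ for large $n$. By Fubini's theorem and the first bound in \eqref{eq:sphere},
\[
\mathbb Q_H(\Omega(\eps))\le C\int_{\Omega(2\eps)}\mathbb Q_H\big(d(x_i,y_i)\le1\text{ for all }i\big)\ud y\le Ce^{-2\sum_i\rho(H_i)}\operatorname{vol}\Omega(2\eps).
\]

For the other direction, let $R_i=iC_1\eps n$ with $C_1$ a large constant. If $y\in\Omega(\eps)$ and $d(x_{i-1},y_{i-1})\le R_{i-1}$, then $|\kappa(x_{i-1},y_i)-H_i|\le R_i-1$. So the second bound in \eqref{eq:sphere} applies at every step, and
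\[
\mathbb Q_H(\Omega(C\eps))\prod_i\operatorname{vol}B(o,R_i)\ge\int_{\Omega(\eps)}\mathbb Q_H\big(d(x_i,y_i)\le R_i\text{ for all }i\big)\ud y\ge C^{-1}e^{-2\sum_i\rho(H_i)}\operatorname{vol}\Omega(\eps).
\]
The product of volumes on the left is at most $e^{C\eps n}$. Integrate both estimates over $(H_i)$, apply Lemmas \ref{lem:end} and \ref{lem:omin}, and let $\eps\to0$.
\end{proof}

\subsection{Identification of the action}

The LDP now follows from Lemma \ref{lem:proj}. It remains to compute $\sup_\pi I_\pi(D^\pi)$.

{\it Step 1: $c(D^\pi)$ is nonnegative and increases under refinement.} The volume of shells gives $c\ge0$. Now insert a point $z$ between consecutive points $x$ and $y$, with
\[
\kappa(x,z)\approx nH_1,\qquad\kappa(z,y)\approx nH_2,\qquad\kappa(x,y)\approx nH_3,
\]
each up to $C\eps n$. The volume of the set of $z$ satisfying the first two conditions depends only on $\kappa(x,y)$. So we may average it over $y$ with respect to $\sigma^x_{\kappa(x,y)}$.

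The point $z$ ranges over a shell of volume at most $e^{n(2\rho(H_1)+C\eps)}$. For each $z$, the admissible $y$ are covered by $e^{n(2\rho(H_2)+C\eps)}$ unit balls. By \eqref{eq:sphere}, the volume in question is therefore at most $e^{n(2\rho(H_1+H_2-H_3)+C\eps)}$. Thus $h$ grows by at most $2\rho(H_1+H_2-H_3)$, and $c$ does not decrease.

In particular $I(D)\ge\cC(D)$. By Lemma \ref{lem:tight}(c), we may assume from now on that $D$ is absolutely continuous and $\cC(D)<\infty$.

{\it Step 2: the Riemann sums converge.} Every $D^\pi$ is a limit of rescaled configurations. So for each fundamental weight $\omega$, the function $\omega(D)$ is nonnegative and satisfies the triangle inequality. The usual theory of metric derivatives, which does not use symmetry, shows that $\dot D$ exists almost everywhere. It also shows that
\[
\omega(D(s,t))\le\int_s^t\omega(\dot D)\ud u\quad(s\le t),\qquad\sum_i\omega(D(t_{i-1},t_i))\to\int_0^1\omega(\dot D)\ud u
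\]
as the mesh tends to $0$.

Let $v_\pi$ be the step function with values $D(t_{i-1},t_i)/s_i$, and let $\bar v_\pi$ be the step function of the averages of $\dot D$. Then $\omega(\bar v_\pi-v_\pi)\ge0$ for every $\omega$, and its integral tends to $0$. Hence $v_\pi\to\dot D$ in $L^1$. Both step functions take values in $\fa^+$, so the same inequalities place $v_\pi(t)$ in the convex hull of the Weyl orbit of $\bar v_\pi(t)$.

By the symmetry of spherical functions \cite{Hel}, the function $\theta\mapsto\Lambda(\theta-\rho)$ is Weyl invariant. Therefore $\Psi=\Lambda^*+\rho$ is convex and Weyl invariant, and Jensen's inequality gives
\[
\int_0^1\Psi(v_\pi)\ud t\le\int_0^1\Psi(\bar v_\pi)\ud t\le\int_0^1\Psi(\dot D)\ud t.
\]
Fatou's lemma gives the opposite inequality in the limit. Since $\int\rho(v_\pi)\to\int\rho(\dot D)$, we conclude that $\int\Lambda^*(v_\pi)\to\int\Lambda^*(\dot D)$.

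Both $I_\pi(D^\pi)$ and $c(D^\pi)$ increase under refinement. Passing to the limit in Proposition \ref{prop:fdsym} proves the formula for $I$.

{\it Step 3: rank one.} Here $X$ is hyperbolic, so $h(A)=-\infty$ unless $A$ is realised by points $p_0,\dots,p_m$ spanning a tree $T_A$. In that case let $p_i'$ be the projection of $p_i$ to the subtree spanned by the earlier points, and let $l_i$ be the distance from $p_i$ to $p_i'$. Then $\sum_il_i=|T_A|$.

Suppose that $x_0,\dots,x_{i-1}$ have been placed. Let $x_i'$ be the point that corresponds to $p_i'$ on a geodesic between two of them. Since triangles are thin, every admissible $x_i$ lies in $B(x_i',n(l_i+C\eps))$.

Conversely, take $x_i$ in the unit shell of radius $nl_i$ around $x_i'$, in a direction making at least a small fixed angle with the directions of all earlier points. A fixed proportion of the shell is available. Negative curvature shows that all distances remain correct up to $O(1)$.

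Hence $h(A)=2\rho\,|T_A|$, and
\[
c(D^\pi)=2\rho\Big(\sum_iD(t_{i-1},t_i)-|T_{D^\pi}|\Big).
\]
By Step 2 of Section \ref{sec:ident}, $|T_{D^\pi}|\to|T|$. So $\cC(D)=2\rho(\len(\gamma)-|T|)$. \qed

\section{Proof of Theorem \ref{thm:fail} via Baire category}\label{sec:fail}

Use the upper half-space model with $o=(0,1)$, and let $\beta=2^{30}$. In this section, distances and the functions $D_n$ are measured in units of $\log\beta$. For a parameter $\theta\in(0,1)$, consider the affine maps
\[
u(z)=z/\beta,\qquad v(z)=\theta+\beta(z-\theta),\qquad w_\pm(z)=z\pm1 .
\]
They preserve the two closed half-spaces $\mathbb H^\pm$ bounded by the vertical plane over $\R$. Let $\chi$ be a translation along the geodesic through $o$ orthogonal to this plane, directed into $\mathbb H^+$. Let $\mu_\theta$ be uniform on these five isometries. It is non-elementary, because $u$ and $\chi$ are loxodromic with disjoint sets of fixed points.

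Let $f$ be the zigzag that is linear between $f(0)=f(\frac23)=0$ and $f(\frac13)=f(1)=\frac13$. Put $D_*(s,t)=|f(s)-f(t)|$ and $\eps=10^{-3}$. Each word of length $n$ in the five letters determines a function $D_n$, which depends continuously on $\theta$.

{\it Step 1: for $\theta\in\mathbb Z[1/\beta]\cap(0,1)$ and all large $n$, some word has $\|D_n-D_*\|<\eps/2$.} Write $\theta=m\beta^{-l}$ and $W=u^lw_+^m$, so that $W(0)=\theta$. Take the word $u^kv^kWu^k$, padded with boundedly many letters to have length $n$.

Its path first descends along the vertical line over $0$, to height $\beta^{-k}$. It then rises and descends again, staying within bounded distance of the vertical line over $\beta^{-k}\theta$, at heights of order at least $\beta^{-k}$. At those heights the two lines are a bounded distance apart. So $D_n\to D_*$.

{\it Step 2: for almost every $\theta$ and all large $n$, no word has $\|D_n-D_*\|\le\eps$.} Suppose that some word does, and put $\eta=10^{-2}$.

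We first show that $\chi$ does not occur at the times in $[\eta n,(1-\eta)n]$. Suppose that $\chi$ is the letter after time $k$. Seen from time $k$, all earlier positions lie in $\mathbb H^-$, and all later ones lie in $\chi\mathbb H^+$. These sets have disjoint closures in the compactification. Hence $(S_i|S_{i'})_{S_k}\le C$ for $i\le k<i'$.

If $\eta\le k/n\le\frac12$, take $(i,i')=(0,\frac23n)$. If $\frac12\le k/n\le1-\eta$, take $(i,i')=(\frac13n,n)$. In both cases the Gromov product is at least $(\eta-2\eps)n$, a contradiction for large $n$.

So the subwords over the two windows $[\eta,\frac23-\eta]$ and $[\frac13+\eta,1-\eta]$ are affine. The function $f$ takes equal values at the ends of each window. Each subword therefore moves $o$ by at most $(\eps+o(1))n$.

Call the base $\beta$ logarithm of the linear coefficient of an affine map its \emph{level}. Let $g(z)=\beta^\ell z+z_0$ be an affine word of length at most $n$, and let $M\ge0$ be the maximal level of its prefixes. Then $|z_0|\le Cn\beta^M$, and
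\begin{equation}\label{eq:cosh}
\cosh\big(d(o,go)\log\beta\big)=\frac{1+\beta^{2\ell}+z_0^2}{2\beta^\ell}.
\end{equation}
Hence $|\ell|\le d(o,go)\le2M-\ell+O(\log n)$.

We claim that $M\ge n/12$ for one of the two windows. Suppose that this fails for the first. We have $D_*(\eta,\frac13+\eta)=\frac13-2\eta$. By the last inequality, the level drops between these two times by at least $(\frac13-2\eta-\frac16-\eps-o(1))n\ge0.14\,n$. By time $\frac23-\eta$ it has returned to within $2\eps n$ of its value at time $\eta$. So it rises by more than $n/12$ in the second window.

Now fix an affine word with $M\ge n/12$. As a function of the parameter, $z_0=r_0-r_1\theta$. Each letter $v$ contributes to $r_1$ the positive amount $(\beta-1)\beta^{\ell'}$, where $\ell'$ is the level just before that letter. Hence $r_1\ge\beta^{M-1}$.

By \eqref{eq:cosh}, the condition $d(o,go)\le2\eps n$ forces $|z_0|\le2\beta^{2\eps n}$. It therefore holds on a set of $\theta$ of measure at most $C\beta^{(2\eps-1/12)n}$. There are at most $2\cdot4^n$ subwords to consider, and $\beta^{1/12-2\eps}>4$. The Borel--Cantelli lemma completes this step.

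{\it Step 3: conclusion.} For each $N$, consider two sets of parameters. The first consists of those $\theta$ for which, for some $n\ge N$, a word of length $n$ has $\|D_n-D_*\|<\eps/2$. The second consists of those $\theta$ for which, for some $n\ge N$, no word of length $n$ has $\|D_n-D_*\|\le\eps$. Both sets are open, and they are dense by Steps 1 and 2.

By Baire's theorem, some $\theta$ lies in all of these sets. For the measure $\mu_\theta$,
\[
\limsup_n\tfrac1n\log\PP\big(\|D_n-D_*\|\le\tfrac\eps2\big)\ge-\log5,\qquad\liminf_n\tfrac1n\log\PP\big(\|D_n-D_*\|<\eps\big)=-\infty .
\]
Under an LDP, the first relation would give a point with finite rate in the smaller ball. The lower bound at that point contradicts the second relation. \qed

\appendix

\section{Appendix: Proofs of two auxiliary lemmas}

\subsection{Proof of Lemma \ref{lem:conn}}

Choose $N+2$ loxodromic elements of $\Gamma$ with pairwise disjoint sets of fixed points. Let $U_a^\pm$ be pairwise disjoint open neighbourhoods of these fixed points in $X\cup\partial X$. Let $V_a\subset U_a^+$ be a compact neighbourhood of the $a$-th attracting point. A high power $f_a$ of the $a$-th element maps the complement of $U_a^-$ into $V_a$.

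For some index $a$, we have $z\notin U_a^-$ and $y_i\notin U_a^+$ for all $i$. Then $f_az\in V_a$. Gromov products at $o$ are bounded between the disjoint compact sets $V_a$ and $(X\cup\partial X)\setminus U_a^+$. So $F=\{f_a\}$ has the required property. \qed

\subsection{Proof of Lemma \ref{lem:tight}}

Let $J$ be a finite union of intervals, and let $\ell_n(J)$ be the length of the path over the times $nJ$. By \eqref{eq:mom}, the Markov property and Chebyshev's inequality,
\[
\PP(\ell_n(J)>\eps n)\le\exp\big(-n(\lambda\eps-\Leb(J)\bar\Lambda(\lambda))+O(1)\big)\qquad\text{for every }\lambda>0 .
\]
The exponential rate tends to infinity as $\Leb(J)\to0$. This gives (b). It also controls the modulus of continuity of $D_n$, which gives (a) by the Arzel\`a--Ascoli theorem.

For (c), suppose that $\sum_i|D(a_i,b_i)|>\eps$, and let $J=\bigcup_i(a_i,b_i)$. The condition on $D$ is open, so the lower bound of the LDP gives $I(D)\ge\lambda\eps-\Leb(J)\bar\Lambda(\lambda)$. Choosing $\lambda>I(D)/\eps$ bounds $\Leb(J)$ from below. \qed

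\end{document}
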